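\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\oS}{\overline{\Sigma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Exterior overdetermined problems in convex cones]
{Exterior overdetermined problems for the Finsler $p$-Laplacian in convex cones: all exponents and rough sets}
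\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35N25, 35J92, 35B06, 31B15}
\keywords{Overdetermined problems; convex cones; Wulff shapes; sets of finite perimeter; Heintze--Karcher inequality}

\begin{abstract}
We study nonnegative solutions of the anisotropic $p$-Laplace equation, $1<p<\infty$, in the part of a convex cone $\Sigma\subset\R^N$ lying outside a bounded set $\Omega$, with both Dirichlet and Neumann data on $\Sigma\cap\partial\Omega$. We show that a solution exists only if $\Omega$ coincides in $\Sigma$ with a Wulff shape. When $\Omega$ is of class $C^{1,\alpha}$, no condition is imposed at infinity or at the points where $\partial\Omega$ meets $\partial\Sigma$. The same conclusion holds for distributional solutions when $\Omega$ is a set of finite perimeter with an upper density bound. The proof combines a Pohozaev identity, a sharp gradient bound and an inequality of Heintze--Karcher type.
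\end{abstract}

\maketitle

\section{Introduction}

This paper deals with equilibrium potentials in an anisotropic medium which fills a convex cone. We ask which bounded conductors generate a field of constant strength along their free surface. Ciraolo and Li \cite{CL} answered this question for the conformal exponent $p=N$, under a priori bounds on the potential and on its gradient. We answer it for every exponent, without those bounds, and also for conductors with a rough boundary.

\subsection{The mathematical framework}
Throughout the paper $N\ge2$, $1<p<\infty$, and $\Sigma\subset\R^N$ is an open convex cone with vertex at the origin. We write $\Sigma=\R^k\times\tilde\Sigma$, where $0\le k\le N$ and $\tilde\Sigma$ contains no lines. The anisotropy $H\in C^2(\R^N\setminus\{0\})$ is positive, positively $1$-homogeneous and uniformly elliptic, that is, $D^2H^2$ is positive definite away from the origin. It need not be even. These are the assumptions of \cite{CL}. We set
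\begin{gather*}
H_0(x)=\sup_{H(\xi)=1}\ip{x}{\xi},\qquad B_R^{H_0}(x_0)=\{x:H_0(x-x_0)<R\},\\
a(\xi)=\tfrac1p\nabla H^p(\xi),\qquad \Delta_p^Hu=\dv a(\nabla u).
\end{gather*}

Let $\Omega\subset\R^N$ be a bounded open set of class $C^{1,\alpha}$, $0<\alpha<1$. We denote by $\nu$ and $\nu_\Sigma$ the outer unit normals to $\Omega$ and $\Sigma$, and consider
\begin{equation}\label{eq:prob}
\begin{cases}
\Delta_p^Hu=0&\text{in }\Sigma\setminus\overline\Omega,\\
u=0&\text{on }\Gamma_0:=\Sigma\cap\partial\Omega,\\
\ip{a(\nabla u)}{\nu_\Sigma}=0&\text{on }\Gamma_1:=\partial\Sigma\setminus\overline{\Sigma\cap\Omega}.
\end{cases}
\end{equation}
If $O$ is relatively open in $\oS$, we call $u\in W^{1,p}_{loc}(O)$ a \emph{solution in $O$} when
\begin{equation}\label{eq:weak}
\int_\Sigma\ip{a(\nabla u)}{\nabla\varphi}\,dx=0
\end{equation}
for every Lipschitz $\varphi$ with compact support in $O$. This includes the Neumann condition on $O\cap\partial\Sigma$. A solution of \eqref{eq:prob} is a solution in $\oS\setminus\overline{\Sigma\cap\Omega}$ which belongs to $C^1(\Sigma\setminus\Omega)$ and vanishes on $\Gamma_0$. Weak solutions in the usual sense have this regularity by \cite{To,Li}. The definition requires nothing, not even finite energy, near the edge $\overline{\Gamma_0}\cap\partial\Sigma$. We always extend $u$ by zero to $\Sigma\cap\Omega$.

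\subsection{The overdetermined problem}
Given $C>0$, we add to \eqref{eq:prob} the condition
\begin{equation}\label{eq:over}
H(\nabla u)=C\quad\text{on }\Gamma_0.
\end{equation}
If $\Omega$ only has finite perimeter in $\Sigma$, with reduced boundary $\partial^*\Omega$, the problem is written in distributional form, as in \cite{FZ1}: $u\in W^{1,p}_{loc}(\oS)$ vanishes a.e.\ in $\Sigma\cap\Omega$, and
\begin{equation}\label{eq:distr}
\int_\Sigma\ip{a(\nabla u)}{\nabla\varphi}\,dx=-C^{p-1}\int_{\Sigma\cap\partial^*\Omega}\varphi\,H(\nu)\,d\HH
\quad\text{for all }\varphi\in C_c^\infty(\R^N).
\end{equation}
To describe the model solutions, put
\[
\kappa=\frac{p-N}{p-1},\qquad
U_R(s)=\int_R^s\Big(\frac tR\Big)^{\kappa-1}dt=
\begin{cases}
\frac R\kappa\big((s/R)^\kappa-1\big)&\text{if }p\ne N,\\
R\ln(s/R)&\text{if }p=N.
\end{cases}
\]

\begin{proposition}\label{pro:model}
Let $R>0$, $x_0\in\R^k\times\{0\}$ and $\Omega=B_R^{H_0}(x_0)$. Then
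\begin{equation}\label{eq:model}
u(x)=C\,U_R\big(H_0(x-x_0)\big),\qquad x\in\Sigma\setminus\Omega,
\end{equation}
solves both \eqref{eq:prob}, \eqref{eq:over} and \eqref{eq:distr}.
\end{proposition}

\subsection{The main results}
We prove that there are no other nonnegative solutions.

\begin{theorem}\label{thm:smooth}
Let $1<p<\infty$, and let $\Omega\subset\R^N$ be a bounded open set of class $C^{1,\alpha}$ with $\Sigma\cap\Omega\neq\emptyset$. If \eqref{eq:prob}, \eqref{eq:over} has a solution $u\ge0$, then $\Sigma\cap\Omega=\Sigma\cap B_R^{H_0}(x_0)$ for some $R>0$ and $x_0\in\R^k\times\{0\}$, and $u$ is given by \eqref{eq:model}.
\end{theorem}

\begin{theorem}\label{thm:rough}
Let $1<p<\infty$, and let $\Omega$ be a bounded set of finite perimeter in $\Sigma$ with $|\Sigma\cap\Omega|>0$. Assume that, for some constant $\Lambda_0$,
\begin{equation}\label{eq:density}
\HH\big(\Sigma\cap\partial^*\Omega\cap B_r(x)\big)\le\Lambda_0r^{N-1}\quad\text{for all }x\in\R^N,\ r>0.
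\end{equation}
If \eqref{eq:distr} has a solution $u\ge0$, then the conclusion of Theorem \ref{thm:smooth} holds up to sets of measure zero.
\end{theorem}

Every bounded Lipschitz set satisfies \eqref{eq:density}. Neither theorem assumes that $\Omega$ or $\Sigma\setminus\overline\Omega$ is connected.

Let us compare these statements with the literature. Theorem 1.2 of \cite{CL} is the case $p=N$ of Theorem \ref{thm:smooth} under three more hypotheses: $\nabla u$ is locally bounded up to the edge, $u$ is comparable to $\ln H_0$ at infinity, and $\Omega$ and $\Sigma\setminus\overline\Omega$ are connected. The solutions considered there are nonnegative, as one sees by testing the equation with their negative part.

For $1<p<N$, the closest result is due to Ma, Yang and Yin \cite{MYY}. They treat the Euclidean norm, a cone which is smooth away from its vertex, and a $C^{2,\alpha}$ domain containing the vertex. They also assume that $\partial\Omega$ meets $\partial\Sigma$ orthogonally, or that the potential is $C^1$ up to the edge. Theorem \ref{thm:smooth}, applied to one minus the capacitary potential, removes all these restrictions. In particular it covers cones containing lines, a case raised in \cite{MYY}.

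When $\Sigma=\R^N$, $p\le N$ and $\Omega$ is smooth, the Euclidean result is due to Reichel \cite{Re1,Re2}; see also \cite{GS,Po}. For anisotropic norms it was proved in \cite{BCS,BC} for convex sets and $p<N$, and by Xia and Yin \cite{XY} without convexity. Mendez and Reichel \cite{MeR} treated the Laplacian outside planar Lipschitz sets and outside convex sets. More is known about \emph{interior} problems in rough subsets of $\R^N$; see \cite{LV,FZ1,DZ}. Condition \eqref{eq:density} is the one used by Figalli and Zhang \cite{FZ1} for the torsion problem. Their anisotropic version \cite{FZ2}, for $p=2$, assumes in addition a lower density bound and a square-function bound on the $\beta$-numbers of $\partial^*\Omega$. We know of no earlier result on the exterior problem, in a proper cone or for a general anisotropy, which allows $p>N$ or general Lipschitz sets.

Neither the sign condition nor \eqref{eq:density} can be dropped, already for the Laplacian in $\Sigma=\R^2$. Without \eqref{eq:density}, there are rectifiable Jordan curves of non-Smirnov type whose equilibrium measure is a multiple of arclength; see \cite{EKS}, and \cite{Zh} for the interior problem. As for the sign, the map $f(\zeta)=\zeta-2\ep\zeta^{-1}-\frac13\ep^2\zeta^{-3}$ is univalent on $\{|\zeta|\ge1\}$ for small $\ep>0$, and $|f'(e^{i\theta})|=1+\ep^2+2\ep\cos2\theta$. Hence
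\[
u\big(f(re^{i\theta})\big)=(1+\ep^2)\ln r+\tfrac\ep2(r^2-r^{-2})\cos2\theta
\]
defines a sign-changing solution, with $C=1$, outside an analytic curve which is not a circle.

We now describe the proof. Let $C=1$ and $E=\Sigma\cap\Omega$, and let
\[
P_H(E;\Sigma)=\int_{\Sigma\cap\partial^*E}H(\nu)\,d\HH .
\]
A Pohozaev identity and a maximum principle produce a radius $R$ such that
\[
N|E|\ge R\,P_H(E;\Sigma)\qquad\text{and}\qquad H\big(\nabla U_R^{-1}(u)\big)\le1 .
\]
The second inequality bounds the mean curvature of $\partial E$ from below, and this implies the reverse of the first one. For smooth sets and $p<N$, this is the $P$-function scheme of \cite{PP,GS,Po,XY,MYY}. Carrying it out in our generality takes three further arguments.

First, we prove that $u$ is Lipschitz up to the edge, by a dimension reduction in the spirit of Federer among the blow-up limits of $\Sigma$. Second, we recover the boundary values of $\nabla u$ from the conservation of flux, with no quantitative rectifiability. They enter the maximum principle through a convex function of the level of $u$, and this works for every $p$. The underlying inequality is a nonlinear form of the one of Stein and Weiss \cite{SW}; related level set quantities appear in \cite{AM,FMP}. Third, we obtain the curvature bound in the viscosity sense and insert it in the argument of Montiel and Ros \cite{MoR}. For critical points of the perimeter, that argument was extended to rough sets in \cite{DM,DKS}.

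Section \ref{sec:prelim} contains the regularity tools. In Section \ref{sec:lip} we reduce both theorems to one statement about Lipschitz solutions. Sections \ref{sec:asym} and \ref{sec:poho} give the expansion at infinity and the Pohozaev identity. The gradient bound and the Heintze--Karcher inequality are proved in Sections \ref{sec:grad} and \ref{sec:HK}, and Section \ref{sec:proof} concludes.

\section{Preliminaries}\label{sec:prelim}

Dividing $u$ by $C$, we assume from now on that $C=1$. The letter $c$ denotes positive constants which may change from line to line, and $B_r(x)$ is a Euclidean ball. Volume integrals are taken over $\Sigma$ unless a domain is indicated.

\subsection{Basic properties of $H$}
We use the following standard facts; see \cite{CFV} and \cite[Section 2.1]{CL}. The functions $H$ and $H_0$ are convex and of class $C^2$ away from the origin, where
\begin{equation}\label{eq:dual}
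H(\nabla H_0(x))=H_0(\nabla H(\xi))=1,\qquad x=H_0(x)\nabla H(\nabla H_0(x)).
\end{equation}
The symmetric matrix $A(\xi)=Da(\xi)$ has eigenvalues comparable to $|\xi|^{p-2}$, and $A(\xi)\xi=(p-1)a(\xi)$. Integrating $A$ along a segment gives
\begin{equation}\label{eq:lin}
a(\xi)-a(\eta)=\bar A\,(\xi-\eta),
\end{equation}
where $\bar A$ is symmetric with eigenvalues comparable to $(|\xi|+|\eta|)^{p-2}$.

Let $\omega=|\Sigma\cap B_1^{H_0}(0)|$ and $U=U_R(H_0)$. By \eqref{eq:dual}, $a(\nabla U)=R^{N-1}H_0^{-N}x$. Integration along rays then yields
\begin{equation}\label{eq:flux}
\int\ip{a(\nabla U)}{\nabla\varphi}\,dx=-N\omega R^{N-1}\varphi(0)
\end{equation}
for Lipschitz $\varphi$ with compact support. In particular $U$ is a solution in $\oS\setminus\{0\}$.

\subsection{Comparison principles and Harnack inequalities}
Subsolutions and supersolutions in $O$ are defined by requiring $\le$ and $\ge$, respectively, in \eqref{eq:weak} for $\varphi\ge0$. A $C^2$ function $w$ with $\nabla w\ne0$ is a subsolution if
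\[
\tr\big(A(\nabla w)D^2w\big)\ge0\ \text{ in }O,\qquad \ip{\nabla H(\nabla w)}{\nu_\Sigma}\le0\ \text{ a.e.\ on }O\cap\partial\Sigma,
\]
and a supersolution if the opposite inequalities hold. For a measure $\mu\ge0$ on $\oS$, we write $\Delta_p^Hu=\mu$ when the integral in \eqref{eq:weak} equals $-\int\varphi\,d\mu$.

Suppose that $O$ is bounded, and that a subsolution $v$ and a supersolution $w$ are continuous on $\overline O$. If $v\le w$ on the boundary of $O$ relative to $\oS$, then $v\le w$ in $O$. This \emph{comparison principle} follows from \eqref{eq:lin} by testing with $(v-w-\ep)_+$.

\begin{lemma}\label{lem:harnack}
Let $y\in\oS$ and $O=\oS\cap B_{2r}(y)$. The following statements hold with constants independent of $y$ and $r$.

\emph{(i)} Let $u\ge0$ satisfy $\Delta_p^Hu=\mu$ in $O$, where $\mu(B_s(x))\le\Lambda s^{N-1}$ for all balls. Then $u$ is continuous in $O$ and
\[
\sup_{\Sigma\cap B_r(y)}u\le c\Big(\inf_{\Sigma\cap B_r(y)}u+\Lambda^{\frac1{p-1}}r\Big).
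\]

\emph{(ii)} Consider a uniformly elliptic equation $\dv(\bar A(x)\nabla w)=0$ in $O$, with measurable coefficients and zero conormal derivative on $\partial\Sigma$. Its nonnegative solutions, supersolutions and subsolutions satisfy in $\Sigma\cap B_r(y)$ the Harnack inequality, the weak Harnack inequality and the local maximum principle, respectively.
\end{lemma}

\begin{proof}
If $\Sigma\ne\R^N$, then in suitable coordinates $\Sigma=\{x_N>\gamma(x')\}$ with $\gamma$ convex and globally Lipschitz. The map $x\mapsto(x',x_N-\gamma(x'))$ and an even reflection turn the problem into an interior one, for an operator with measurable coefficients and the same growth and coercivity. After a covering argument, (ii) follows from \cite[Chapter 8]{GT}.

For (i), rescale to $r=1$, restrict the reflected measure to a ball, and write it as $\dv f$, where $f$ is the gradient of its Newtonian potential. For $s\le1$ and $1\le q<\infty$, interpolation between $L^1$ and $L^\infty$ gives $\|\mu(B_s(\cdot))\|_{L^q}\le c\Lambda s^{N-1+1/q}$. Summing over dyadic $s$, we find that $f$ has local $L^q$ norm at most $c_q\Lambda$. The claim is now the Harnack inequality and the H\"older estimate of Serrin \cite[Chapter I]{Se}.
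\end{proof}

Blow-ups of $\Sigma$ are translates of $\Sigma$, so the lemma applies to them with the same constants. For open convex sets, $\Sigma_j\to T$ means local Hausdorff convergence of the closures. In this case outer normals to $\Sigma_j$ at points $x_j\to x$ can accumulate only at outer normals to supporting hyperplanes of $T$ at $x$.

\begin{lemma}\label{lem:compact}
Let $\Sigma_j\to T$ and $\Delta_p^Hu_j=\mu_j$ in $\overline{\Sigma_j}$. Assume that the functions $u_j$ are equi-Lipschitz on bounded sets and converge locally uniformly to $v$. Then $\mu_j$ converges weakly to a measure $\mu$, and $\Delta_p^Hv=\mu$ in $\overline T$.
\end{lemma}

\begin{proof}
The measures $\mu_j$ have locally bounded mass. For $0\le\psi\in C_c^\infty(T)$, testing with $\psi(u_j-v)$ and using the weak convergence of $\nabla u_j$ gives
\[
\int_T\psi\ip{a(\nabla u_j)-a(\nabla v)}{\nabla u_j-\nabla v}\,dx\to0 .
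\]
Thus $\nabla u_j\to\nabla v$ locally in measure in $T$, and dominated convergence applies to the weak formulation.
\end{proof}

\subsection{Second-order regularity for weak solutions}
The next result uses the sign of the second fundamental form of $\partial\Sigma$, as in \cite{CM,CFR,CL}. We include a proof because we need the inequality \eqref{eq:bochner} itself.

\begin{proposition}\label{pro:reg}
Let $u\ge0$ be a solution in $O$, and let $V=a(\nabla u)$. If $y\in\oS$ and $\oS\cap\overline{B_{4r}(y)}\subset O$, then
\begin{equation}\label{eq:gradest}
\sup_{\Sigma\cap B_r(y)}|\nabla u|\le\frac cr\osc_{\Sigma\cap B_{4r}(y)}u .
\end{equation}
Moreover $V\in W^{1,2}_{loc}(O)$, and
\begin{equation}\label{eq:bochner}
\int\Big(\tr\big((DV)^2\big)\varphi+\ip{DV\,V}{\nabla\varphi}\Big)dx\le0
\end{equation}
for every bounded $0\le\varphi\in W^{1,2}(\Sigma)$ with compact support in $O$.
\end{proposition}

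\begin{proof}
All balls are centered at $y$. Mollifying $\gamma$ gives smooth convex sets $\Sigma_j\subset\Sigma$ with $\Sigma_j\to\Sigma$ and with a uniform Lipschitz constant; if $\Sigma=\R^N$ we take $\Sigma_j=\R^N$. Let $F_j$ be the mollification of $F=H^p/p$ at scale $1/j$. Then $F_j(\xi)$ is comparable to $(j^{-1}+|\xi|)^p$, and the eigenvalues of $D^2F_j(\xi)$ are comparable to $(j^{-1}+|\xi|)^{p-2}$, uniformly in $j$.

Let $u_j$ minimize $\int_{\Sigma_j\cap B_{3r}}F_j(\nabla w)\,dx$ among the functions $w\in W^{1,p}(\Sigma_j\cap B_{4r})$ equal to $u$ outside $B_{3r}$. By minimality and Caccioppoli's inequality,
\begin{equation}\label{eq:energy}
\limsup_{j\to\infty}\int_{\Sigma_j\cap B_{3r}}F_j(\nabla u_j)\le\int_{\Sigma\cap B_{3r}}F(\nabla u)\le cr^{N-p}\Big(\osc_{\Sigma\cap B_{4r}}u\Big)^p.
\end{equation}
Any weak limit of $u_j$ is therefore a competitor for $u$ with no larger energy, and it equals $u$ by strict convexity.

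By \cite{Se,Li} and Schauder theory, $u_j$ is smooth in $\overline{\Sigma_j}\cap B_{3r}$. Put $V_j=\nabla F_j(\nabla u_j)$, $A_j=D^2F_j(\nabla u_j)$ and $G_j=F_j(\nabla u_j)$. Since $\dv V_j=0$,
\begin{gather*}
DV_jV_j=A_j\nabla G_j,\\
\dv(DV_jV_j)=\tr\big((DV_j)^2\big)=\big|A_j^{1/2}D^2u_jA_j^{1/2}\big|^2\ge c|DV_j|^2 .
\end{gather*}
On $\partial\Sigma_j$ the field $V_j$ is tangential. Differentiating $\ip{V_j}{\nu_{\Sigma_j}}=0$ along $V_j$ gives
\[
\ip{DV_jV_j}{\nu_{\Sigma_j}}=-\ip{D\nu_{\Sigma_j}V_j}{V_j}\le0 .
\]
Hence $V_j$ satisfies \eqref{eq:bochner} in $\overline{\Sigma_j}\cap B_{3r}$. In particular $G_j^{2-2/p}$ is a subsolution for the uniformly elliptic matrix $G_j^{2/p-1}A_j$. The local maximum principle holds in $\Sigma_j$ with uniform constants and with any positive exponent. It bounds $G_j$ in $B_{2r}$ by its average in $B_{3r}$, and \eqref{eq:energy} then gives \eqref{eq:gradest}.

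Choosing for $\varphi$ the square of a cut-off function, we see that $V_j$ is bounded in $W^{1,2}(\Sigma_j\cap B_r)$. Along a subsequence $V_j$, and hence $\nabla u_j$, converges a.e., so the limit of $V_j$ is $V$. After extension by zero, $DV_j\rightharpoonup DV$ in $L^2(\Sigma\cap B_r)$. Thus the second term of \eqref{eq:bochner} passes to the limit for $\varphi\in C_c^\infty(B_r)$.

If $\varphi$ is supported in $\Sigma\cap B_r$, then \eqref{eq:bochner} is an equality for $V_j$ and, by mollification, for the divergence-free field $V$. So the nonnegative functions $\tr((DV_j)^2)$ converge to $\tr((DV)^2)$ as distributions in $\Sigma\cap B_r$. It follows that the first term is lower semicontinuous for all $0\le\varphi\in C_c^\infty(B_r)$. A partition of unity and an approximation of $\varphi$ finish the proof.
\end{proof}

Recall that solutions satisfy interior H\"older estimates for the gradient \cite{To}. By Proposition \ref{pro:reg}, they are of class $W^{2,2}_{loc}$ in $\Sigma\cap\{\nabla u\ne0\}$.

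\section{Lipschitz regularity and relaxed solutions}\label{sec:lip}

In the setting of Theorem \ref{thm:smooth} the edge may have positive area, and it could a priori carry part of the flux of $u$. The following notion allows for this.

\begin{definition}
Let $E\subset\Sigma$ be bounded, with $|E|>0$ and finite perimeter in $\Sigma$. Let $u:\oS\to[0,\infty)$ be Lipschitz on bounded sets and vanish a.e.\ in $E$. The pair $(E,u)$ is \emph{admissible} if $\Delta_p^Hu=\mu$ in $\oS$, where $\spt\mu$ is a compact subset of $\{u=0\}$ and
\begin{equation}\label{eq:mu}
\mu=H(\nu)\,\HH\llcorner(\Sigma\cap\partial^*E)+h^{p-1}H(-\nu_\Sigma)\,\HH\llcorner\partial\Sigma
\end{equation}
for a bounded Borel function $h\ge0$. It is a \emph{relaxed solution} if moreover $h\le1$.
\end{definition}

We put $h=1$ and $n=\nu$ on $\Sigma\cap\partial^*E$, and $n=-\nu_\Sigma$ on $\partial\Sigma$. Then $\mu$ has density $h^{p-1}H(n)$ on a rectifiable set with normal $n$. Let
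\[
\xi(y)=\frac{h(y)\,n(y)}{H(n(y))}.
\]
The next lemma shows that $\xi$ is the boundary value of $\nabla u$; compare \cite[Lemma 2.1]{FZ2}.

\begin{lemma}\label{lem:blowup}
Let $(E,u)$ be admissible. For $\mu$-a.e.\ $y$, the functions $u(y+r\,\cdot)/r$ converge as $r\to0$ to $\ip{\xi(y)}{\cdot}$ in $C^1_{loc}$ of the half-space $\{\ip{n(y)}{\cdot}>0\}$.
\end{lemma}

\begin{proof}
Write $n=n(y)$, $h=h(y)$ and $\ell=\ip n\cdot$. For $\mu$-a.e.\ $y$ we have $h>0$, the blow-ups of $\Sigma\setminus E$ converge to $\{\ell>0\}$, and those of $\mu$ converge to $h^{p-1}H(n)\HH\llcorner\{\ell=0\}$. This follows from De Giorgi's theorem and the differentiation theorem for measures \cite{Ma}. By Lemma \ref{lem:compact}, any blow-up limit $v$ of $u$ is nonnegative and Lipschitz in $\{\ell\ge0\}$, vanishes on $\{\ell=0\}$, and satisfies
\begin{equation}\label{eq:half}
\int_{\{\ell>0\}}\ip{a(\nabla v)}{\nabla\varphi}\,dx=-h^{p-1}H(n)\int_{\{\ell=0\}}\varphi\,d\HH .
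\end{equation}

Let $\theta$ be either the supremum or the infimum of $v/\ell$, and take points at which $v/\ell$ tends to $\theta$. Move them to $n$ by dilations and by translations parallel to $\{\ell=0\}$. In the limit we get a solution $\bar v$ of \eqref{eq:half} such that $\bar v-\theta\ell$ has a sign and vanishes at $n$. Then $\bar v=\theta\ell$. This follows from Lemma \ref{lem:harnack}(i) if $\theta=0$, and from \eqref{eq:lin} and Lemma \ref{lem:harnack}(ii) if $\theta>0$. Now \eqref{eq:half} forces $\theta=h/H(n)$, so $v=\ip{\xi(y)}\cdot$.

On compact subsets of $\{\ell>0\}$ the rescaled functions are eventually positive. Hence they are solutions there, and they converge in $C^1$.
\end{proof}

\begin{proposition}\label{pro:red-rough}
Under the assumptions of Theorem \ref{thm:rough}, $(\Sigma\cap\Omega,u)$ is a relaxed solution.
\end{proposition}

\begin{proof}
Formula \eqref{eq:mu} holds with $h=0$ on $\partial\Sigma$. By Lemma \ref{lem:harnack}(i), $u$ is continuous. It vanishes on $\spt\mu$, because every ball centered there meets $\Sigma\cap\Omega$ in a set of positive measure. The same lemma gives $u\le c\dist(\cdot,\spt\mu)$. By \eqref{eq:gradest}, $\nabla u$ is bounded outside $\spt\mu$, and it vanishes a.e.\ on $\spt\mu$.
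\end{proof}

In the rest of this section $\Omega$ and $u$ are as in Theorem \ref{thm:smooth}, so that $u$ is a solution in $\oS\setminus\overline{\Gamma_0}$. Given a unit vector $n$, write $\ell=\ip n\cdot$. A \emph{blow-up sequence with normal $n$ and limit $T$} consists of points $z_j\in\Gamma_0$ and radii $r_j\to0$ such that
\[
\nu(z_j)\to n\qquad\text{and}\qquad\Sigma_j:=(\Sigma-z_j)/r_j\to T .
\]
We set $\Omega_j=(\Omega-z_j)/r_j$ and $u_j=u(z_j+r_j\,\cdot)/r_j$. Note that $0\in\Sigma_j$, $\Sigma\subset\Sigma_j$, and $\Omega_j$ converges locally in $C^1$ to $\{\ell<0\}$.

\begin{lemma}\label{lem:hopf}
Consider a blow-up sequence with $T=\R^N$ or $T=\{\ell>0\}$. If $\theta>0$ and $\liminf_j\min_Q(u_j/\ell)\ge\theta$ for every compact $Q\subset\{\ell>0\}$, then $\theta H(n)\le1$.
\end{lemma}

\begin{proof}
Let $\ell_j=\ip{\nu(z_j)}\cdot$ and
\[
w_j=\ell_j+\delta\big(\Lambda(\ell_j)_+^{1+\alpha}-|x|^{1+\alpha}\big)\quad\text{in }\overline{B_1}.
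\]
In $\{\ell_j>0\}$ we have $\ell_j^{\alpha-1}\ge|x|^{\alpha-1}$. So we can fix $\Lambda$ such that $\tr(A(\eta)D^2w_j)\ge0$ there for every $\eta\neq0$. For small $\delta$, $\nabla w_j$ is close to $n$. The normals to $\Sigma_j$ in $\overline{B_1}$, if there are any, converge uniformly to $-n$. Hence $w_j$ is a subsolution in $\overline{\Sigma_j}\cap B_1\cap\{w_j>0\}$ for large $j$.

Where $w_j>0$ we have $\ell_j>\frac\delta2|x|^{1+\alpha}$ and $w_j\le(1+\delta\Lambda)\ell_j$. On the other hand, $\ell_j\le cr_j^\alpha|x|^{1+\alpha}$ in $\overline{\Omega_j}\cap\overline{B_1}$. Thus, for large $j$, the set $\{w_j>0\}$ misses $\overline{\Omega_j}$, and $u_j\ge\theta'w_j$ on $\partial B_1\cap\{w_j>0\}$, where $\theta'=\theta/(1+2\delta\Lambda)$. Comparing $u_j$ with $\theta'(w_j-\ep)$ in $\{w_j>\ep\}$ and letting $\ep\to0$, we get $u_j\ge\theta'w_j$ in $\Sigma_j\cap B_1$. At the origin this gives
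\[
1=H(\nabla u(z_j))\ge\theta'H(\nu(z_j)).
\]
Let $j\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:lip}
The function $u$ is Lipschitz on bounded subsets of $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:gradest}, it suffices to show that $u\le c\dist(\cdot,\Gamma_0)$ on bounded sets. Suppose instead that $u(x_j)/r_j\to\infty$ for a bounded sequence $x_j$, where $r_j=\dist(x_j,\Gamma_0)$. Then $r_j\to0$. Choose $z_j\in\Gamma_0$ with $|z_j-x_j|\le2r_j$. A subsequence is a blow-up sequence, with some normal $n$ and limit $T_0$. By Lemma \ref{lem:harnack}(i) in $B_{r_j}(x_j)$, a further subsequence satisfies $u_j\to\infty$ on a ball contained in $T_0\cap\{\ell>0\}$.

Call a blow-up sequence with this normal $n$ \emph{bad} if $u_j\to\infty$ at some point of $T^+:=T\cap\{\ell>0\}$. By Harnack's inequality, $u_j$ then diverges locally uniformly in $T^+$. Let $\mathcal T$ be the family of limits of bad sequences.

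\emph{Step 1: a maximal limit.} By a diagonal argument, the members of $\mathcal T$ containing $T_0$ form a compact family. Let $T$ be one with the largest Gaussian measure. Then no member of $\mathcal T$ strictly contains $T$.

Halving the radii shows that $2T\in\mathcal T$, and $2T\supset T$ because $0\in\overline T$. So $2T=T$, and $T$ is a convex cone. Let $L$ be the linear space $\{z:T+z=T\}$. We claim that, for any bad sequence with limit $T$,
\begin{equation}\label{eq:spine}
\text{every limit point $z$ of the sets }(\Gamma_0-z_j)/r_j\text{ belongs to }L .
\end{equation}
Indeed $z\in\overline T$ and $\ell(z)=0$. Moving the centers to the corresponding points of $\Gamma_0$ shows that $T-z\in\mathcal T$. Since $T-z\supset T$, maximality gives $z\in L$.

Suppose that $T\ne\R^N$, so that $T\cap L=\emptyset$. Every point of $T\cap\{\ell=0\}$ would be a limit point as in \eqref{eq:spine}. Hence this set is empty and $T\subset\{\ell>0\}$. Lemma \ref{lem:hopf}, with $\theta$ arbitrarily large, excludes both $T=\R^N$ and $T=\{\ell>0\}$. We are left with
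\[
T=T^+\qquad\text{and}\qquad m:=\dim L^\perp\ge2 .
\]

\emph{Step 2: choice of the radii.} Fix $e\in\Sigma\subset T$ and a bad sequence with limit $T$. The quotient $u(z_j+re)/r$ diverges at $r=r_j$. Its limit as $r\to0$ is bounded uniformly in $j$, by \eqref{eq:over}. Replace $r_j$ by a maximum point of this quotient in $(0,r_j]$. This enlarges $\Sigma_j$ and keeps $u_j(e)\to\infty$. By maximality, a subsequence is again bad with limit $T$, and now
\begin{equation}\label{eq:upper}
u_j(te)\le t\,u_j(e)\quad\text{for }0<t\le1 .
\end{equation}

\emph{Step 3: a barrier.} Denote by $\tilde x$ the orthogonal projection of $x$ onto $L^\perp$. Let $\tilde H_0$ be the dual, in $L^\perp$, of the restriction of $H$ to $L^\perp$. For small $\delta>0$ define a positively $1$-homogeneous function $f$ by
\[
\tilde H_0\big(\tilde x+\delta f(x)\tilde e\big)=f(x).
\]
It is comparable to $\dist(\cdot,L)$ and of class $C^2$ outside $L$. Its gradient is a positive multiple of $\nabla\tilde H_0(\tilde x+\delta f\tilde e)$. By \eqref{eq:dual} in $L^\perp$, the projection of $\nabla H(\nabla f)$ onto $L^\perp$ is $\tilde x/f+\delta\tilde e$. Any outer unit normal $\nu_T$ at $x\in\partial T\setminus L$ lies in $L^\perp$ and is orthogonal to $x$. Therefore
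\begin{equation}\label{eq:strictN}
\ip{\nabla H(\nabla f)}{\nu_T}=\delta\ip e{\nu_T}\le-\delta\dist(e,\partial T).
\end{equation}
The $0$-homogeneous quantity
\begin{equation}\label{eq:strictE}
\tr\Big(A(\nabla f)\big(fD^2f-(1-\sigma)\nabla f\otimes\nabla f\big)\Big)
\end{equation}
converges uniformly to $m-1\ge1$ as $\delta\to0$ and $\sigma\to1$. Fix $\delta>0$ and $\sigma\in(0,1)$ for which it is at least $1/2$, and set
\[
w=f^\sigma-\eta|x|^2 .
\]
In $\overline{B_1}\setminus L$, the term $\eta|x|^2$ changes $f^{1-\sigma}\nabla w$ and $f^{2-\sigma}D^2w$ by $O(\eta)$. So for a small fixed $\eta>0$, \eqref{eq:strictN} and \eqref{eq:strictE} give
\[
\tr\big(A(\nabla w)D^2w\big)>0\ \text{ in }\overline{B_1}\setminus L,\qquad
\ip{\nabla H(\nabla w)}{\nu_T}\le-c\ \text{ on }(\partial T\cap\overline{B_1})\setminus L .
\]
Consequently, for each $\ep>0$ and all large $j$, $w$ is a subsolution in $O_j=\overline{\Sigma_j}\cap B_1\cap\{w>\ep\}$. By \eqref{eq:spine}, $u_j$ is a solution in a relative neighborhood of $\overline{O_j}$.

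The segments joining $e$ to points of $\overline T\cap\partial B_1\cap\{w\ge0\}$ stay at a positive distance from $L$. Harnack chains along them give $u_j\ge c_0u_j(e)w$ on $\overline{\Sigma_j}\cap\partial B_1\cap\{w\ge0\}$ for large $j$, with $c_0>0$ independent of $j$ and $\ep$. By comparison, $u_j\ge c_0u_j(e)(w-\ep)$ in $O_j$. Together with \eqref{eq:upper}, this yields
\[
t\ge c_0\big(t^\sigma f(e)^\sigma-\eta t^2|e|^2-\ep\big)
\]
for all small $t$ and all $\ep>0$. This is impossible, since $\sigma<1$.
\end{proof}

\begin{proposition}\label{pro:red-smooth}
Under the assumptions of Theorem \ref{thm:smooth}, $(\Sigma\cap\Omega,u)$ is a relaxed solution.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lip}, $u$ extends continuously to $\oS$ and vanishes on $\overline{\Gamma_0}$. Test the equation with $\varphi\min\{1,(u-\ep)_+/\ep\}$, where $\varphi\ge0$, and let $\ep\to0$. This shows that $u$ is a subsolution in $\oS$. So $\Delta^H_pu$ is a measure $\mu\geq0$ supported in $\overline{\Gamma_0}$. The Lipschitz bound gives $\mu(B_r(x))\le cr^{N-1}$, and hence $\mu\le c\HH$. Inside $\Sigma$, \eqref{eq:over} gives $\mu=H(\nu)\HH\llcorner\Gamma_0$. Thus the pair is admissible.

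Let $y\in\partial\Sigma\cap\overline{\Gamma_0}$ be a point with $h(y)>0$ at which Lemma \ref{lem:blowup} holds. The blow-up of $u$ is positive in $\{\ip{n(y)}\cdot>0\}$, so $\nu(y)=n(y)$. Take $r_j=1/j$ and $z_j\in\Gamma_0$ with $|z_j-y|\le j^{-2}$. Lemma \ref{lem:hopf} applies with $\theta=h(y)/H(n(y))$ and gives $h(y)\le1$.
\end{proof}

\section{Asymptotic expansion}\label{sec:asym}

From now on $(E,u)$ is a relaxed solution, and
\[
D=\{x\in\oS:u(x)>0\},\quad V=a(\nabla u),\quad g=H(\nabla u),\quad M=\mu(\oS).
\]
Then $u$ is a solution in $D$, and $M\ge P_H(E;\Sigma)>0$. Define $\rho>0$ by $M=N\omega\rho^{N-1}$ and let $U=U_\rho(H_0)$. By \eqref{eq:flux}, $U$ has the same flux as $u$. We write
\[
S_r=\oS\cap\{H_0=r\},\qquad Z_r=\Sigma\cap\{r<H_0<2r\}.
\]
The following expansion is of the type found in \cite{KV} and \cite[Proposition 3.1]{CL}. Here it is derived from the sign of $u$ alone.

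\begin{proposition}\label{pro:asym}
There is $b\in\R$ such that $w=u-U-b$ satisfies, as $r\to\infty$,
\begin{equation}\label{eq:asym}
\sup_{Z_r}|w|\to0,\qquad r^{1-N}\int_{Z_r}|\nabla w|\,dx\to0,\qquad\sup_{Z_r}|\nabla u|\le cr^{\kappa-1}.
\end{equation}
Moreover $u<u_\infty:=U_\rho(\infty)+b\in(0,\infty]$ everywhere, and $D$ is connected.
\end{proposition}

\begin{proof}
Fix $r_0>\rho$ with $\spt\mu\subset\{H_0<r_0\}$. For $r>r_0$, the ranges of $u-U$ on the connected sets $S_{r_0}$ and $S_r$ must intersect. Otherwise some monotone Lipschitz function $\varphi$ of $u-U$ equals $1$ on $S_{r_0}$ and $0$ on $S_r$. Extend it by these constants to $\{H_0<r_0\}$ and $\{H_0>r\}$. Equality of the fluxes gives
\[
\int\ip{V-a(\nabla U)}{\nabla\varphi}\,dx=0 .
\]
By \eqref{eq:lin}, $\nabla\varphi=0$, which is absurd. Hence
\begin{equation}\label{eq:meet}
\min_{S_r}|u-U|\le c\quad\text{for all }r>r_0 .
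\end{equation}

We shall use the following observation twice. Let $v$ be bounded near infinity and obey the maximum principle between any two large spheres $S_r$. Assume that $v-t$ satisfies a uniform Harnack inequality on large spheres for every constant $t$ such that $v-t\ge0$ near infinity. Then $v$ has a limit. Indeed, taking $t=\liminf v-\ep$, we get $v\le\liminf v+c\ep$ on a sequence of spheres, and hence between them.

\emph{The case $p<N$.} Here $U$ is bounded at infinity. By \eqref{eq:meet} and Harnack's inequality $u$ is bounded, so it has a limit $u_\infty$. This defines $b$. Since $u$ is a subsolution in $\oS$, we have $u\le u_\infty$. Comparison with the solution $u_\infty-cH_0^\kappa$ gives $u\ge u_\infty-cH_0^\kappa$ for $H_0\ge r_0$. By \eqref{eq:gradest}, $|\nabla u|\le cr^{\kappa-1}$ in $Z_r$, and \eqref{eq:asym} follows because $\kappa<0$. Harnack's inequality applies to $u_\infty-u$, with the anisotropy $H(-\,\cdot)$. It shows that $\{u=u_\infty\}$ is relatively open and closed, hence empty.

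\emph{The case $p\ge N$.} By \eqref{eq:meet} and Harnack's inequality, $u$ is comparable to $U$ at infinity. Let $\theta=\liminf_{|x|\to\infty}u/U>0$. By comparison,
\[
z:=u-\theta\big(U-U_\rho(r_0)\big)\ge0\quad\text{in }\{H_0\ge r_0\}.
\]
We claim that for large $r$
\begin{equation}\label{eq:hz}
\max_{S_r}z\le c\big(1+\min_{S_r}z\big).
\end{equation}
If $p>N$, then \eqref{eq:gradest} gives $|\nabla u|\le c|\nabla U|$, and we can use \eqref{eq:lin} and Lemma \ref{lem:harnack}(ii). If $p=N$, we apply Lemma \ref{lem:harnack}(i) to $u-\theta(U_\rho(r/2)-U_\rho(r_0))$. In $\{r/2<H_0<2r\}$ this function is nonnegative and differs from $z$ by a bounded amount.

By \eqref{eq:hz}, $u/U\to\theta$ uniformly along a sequence of spheres, so $\theta=1$ by \eqref{eq:meet}. Then \eqref{eq:meet} and \eqref{eq:hz} show that $u-U$ is bounded near infinity. Now \eqref{eq:gradest} gives $|\nabla u|\le c|\nabla U|$ for $p=N$ as well. Thus $u-U$ solves a linear equation which is uniformly elliptic on each annulus, up to a constant factor. By the observation above, it has a limit $b$. Caccioppoli's inequality gives $r^{2-N}\int_{Z_r}|\nabla w|^2dx\to0$, and \eqref{eq:asym} follows.

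In both cases $D$ contains the connected set $\oS\cap\{H_0>r\}$ for large $r$. By the comparison principle it has no bounded component, so it is connected.
\end{proof}

\section{Pohozaev identity}\label{sec:poho}

For $0<t<u_\infty$ the set $\{u\le t\}$ is compact. Testing with $(t-u)_+$ gives
\begin{equation}\label{eq:mass}
\int_{\{0<u<t\}}g^p\,dx=Mt .
\end{equation}
This identity turns the pointwise information of Lemma \ref{lem:blowup} into convergence of integrals.

\begin{lemma}\label{lem:trace}
For every continuous function $f$ on $\oS\times\R^N$,
\[
\lim_{\ep\to0}\frac1\ep\int_{\{0<u<\ep\}}f(x,\nabla u)\,g^p\,dx=\int f(y,\xi(y))\,d\mu(y).
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is bounded. Suppose first that $f\ge0$, and fix $\delta>0$. By rectifiability, there are finitely many disjoint compact sets $K_i$ and unit vectors $e_i$ with the following properties. The complement of $\bigcup_iK_i$ has $\mu$-measure less than $\delta$. Each $K_i$ lies in a $C^1$ graph over $e_i^\perp$, whose normal along $K_i$ is $n$, and $\ip n{e_i}>0$. Finally, $h>0$ and Lemma \ref{lem:blowup} holds at every point of $K_i$.

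For small $t_0$, the sets $\{y+te_i:y\in K_i,\ 0<t<t_0\}$ are disjoint. In the $i$-th one we have $dx=\ip n{e_i}\,dt\,d\HH(y)$. For $y\in K_i$,
\[
\frac{u(y+te_i)}t\to\frac{h\ip n{e_i}}{H(n)},\qquad\nabla u(y+te_i)\to\xi(y)\qquad\text{as }t\to0 .
\]
Since $H(\xi)=h$, Fatou's lemma shows that the lower limit of the left-hand side is at least
\[
\sum_i\int_{K_i}f(y,\xi)\,h^{p-1}H(n)\,d\HH=\int_{\bigcup_iK_i}f(y,\xi)\,d\mu .
\]
Letting $\delta\to0$ gives one inequality. By \eqref{eq:mass}, equality holds for constant functions. We conclude by applying the inequality to $\sup|f|+f$ and $\sup|f|-f$.
\end{proof}

\begin{theorem}\label{thm:poho}
We have $N|E|=(\rho-\kappa b)M$.
\end{theorem}

\begin{proof}
Let $\psi$ be smooth with compact support in $D$. For small $t$, the diffeomorphism $x\mapsto(1+t\psi(x))x$ preserves $\Sigma$. Since $u$ locally minimizes $\int H^p(\nabla u)\,dx$ in $D$, differentiation at $t=0$ gives
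\[
\int\Big\langle\ip x{\nabla u}V-\frac1pg^px,\nabla\psi\Big\rangle dx+\frac{p-N}p\int g^p\psi\,dx=0 .
\]
Testing the equation with $(\rho+\kappa(u-b))\psi$, we deduce that $\int\ip X{\nabla\psi}\,dx=0$, where
\[
X=\ip x{\nabla u}V-\frac1pg^px-\frac{p-1}p\big(\rho+\kappa(u-b)\big)V .
\]
By approximation we may take $\psi=\min\{u/\ep,1\}\,\eta(H_0/r)$, where $\eta$ is smooth, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For small $\ep$ and large $r$ this gives
\begin{equation}\label{eq:poho}
\bigg|\frac1\ep\int_{\{0<u<\ep\}}\big(\ip x{\nabla u}-\rho-\kappa(u-b)\big)g^p\,dx\bigg|\le\frac cr\int_{Z_r}|X|\,dx .
\end{equation}
Since $\ip x{\nabla U}=\rho+\kappa U$, we can write
\[
pX=\big(\ip x{\nabla u}V-g^px\big)+(p-1)\big(\ip x{\nabla w}-\kappa w\big)V .
\]
The first bracket vanishes when $u$ is replaced by $U$. By \eqref{eq:lin} and \eqref{eq:asym},
\[
|X|\le cr^{1-N}\big(r|\nabla w|+|w|\big)\quad\text{in }Z_r,
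\]
so the right-hand side of \eqref{eq:poho} tends to zero as $r\to\infty$. Lemma \ref{lem:trace} then gives
\[
(\rho-\kappa b)M=\int\ip y{\xi(y)}\,d\mu=\int_{\Sigma\cap\partial^*E}\ip y\nu\,d\HH=N|E| .
\]
In the last two equalities we used that $\ip y{\nu_\Sigma}=0$ on $\partial\Sigma$.
\end{proof}

\section{A sharp gradient bound}\label{sec:grad}

Let $\beta=\frac{N-p}{N-1}$. Put $\Phi(s)=(s^\beta-1)/\beta$ if $p\ne N$, and $\Phi(s)=\ln s$ if $p=N$. The function $\Phi$ is increasing and concave. For $R>0$ define
\[
\PP_R=\Phi(g)+\frac{1-\kappa}R\,u ,
\]
where the value $-\infty$ is allowed. A direct computation gives $\Phi(U_R')+\frac{1-\kappa}RU_R=0$. Hence, in $\{0<u<U_R(\infty)\}$,
\begin{equation}\label{eq:equiv}
\PP_R\le0\quad\Longleftrightarrow\quad H\big(\nabla U_R^{-1}(u)\big)\le1,
\end{equation}
and the cases of equality correspond. In this section $A$ stands for $A(\nabla u)$.

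\begin{lemma}\label{lem:sub}
Let $0<t_1<\min\{u_\infty,U_R(\infty)\}$ and $O=\{0<u<t_1\}$.

\emph{(i)} For every sufficiently small $\sigma\ge0$, the function $W=(\PP_R+\sigma)_+$ is bounded and belongs to $W^{1,2}_{loc}(O)$. The matrix $A$ is uniformly elliptic on $O\cap\{W>0\}$, and
\begin{equation}\label{eq:sub}
\int_{\{W>0\}}\ip{A\nabla W}{\nabla\psi}\,dx\le0
\end{equation}
for all Lipschitz $\psi\ge0$ with compact support in $O$.

\emph{(ii)} The image of the measure $(\PP_R)_+g^p\,dx$ under $u$ has a convex density $m_R\ge0$ on $(0,t_1)$, and $m_R(0+)=0$. In particular $m_R(t)/t$ is nondecreasing.
\end{lemma}

\begin{proof}
(i) Since $t_1<U_R(\infty)$, there is $c_1>0$ such that $\Phi(c_1)+\frac{1-\kappa}Rt_1+\sigma<0$ for small $\sigma$. Thus $W=0$ wherever $g\le c_1$. Moreover $g$ is bounded in $O$, and $g^{p-1}=H_0(V)\in W^{1,2}_{loc}(O)$. This proves the first assertions.

Where $g>0$ we have $DV=AD^2u$ and $DV\,V=g^{p-1}A\nabla g$. The matrix $Q=A^{1/2}D^2u\,A^{1/2}$ is symmetric and trace-free. Hence $|Qe|^2\le\frac{N-1}N|Q|^2|e|^2$ for every vector $e$. For $e=A^{1/2}\nabla u$ we have
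\[
|e|^2=(p-1)g^p,\qquad Qe=(p-1)g^{p-1}A^{1/2}\nabla g .
\]
Since $p-\beta=\frac{N(p-1)}{N-1}$, it follows that
\[
\tr\big((DV)^2\big)=|Q|^2\ge(p-\beta)\,g^{p-2}\ip{A\nabla g}{\nabla g}.
\]
Insert $\varphi=g^{\beta-p}\zeta$ in \eqref{eq:bochner}, with $\zeta=\psi\min\{W/\delta,1\}$. The last inequality absorbs the term coming from $\nabla g^{\beta-p}$, and we obtain
\[
\int\ip{A\nabla\Phi(g)}{\nabla\zeta}\,dx\le0 .
\]
Also $\int\ip{A\nabla u}{\nabla\zeta}\,dx=(p-1)\int\ip V{\nabla\zeta}\,dx=0$. Therefore $\int\ip{A\nabla W}{\nabla\zeta}\,dx\le0$. We discard the nonnegative term containing $\ip{A\nabla W}{\nabla W}$ and let $\delta\to0$ to get \eqref{eq:sub}.

(ii) Take $\sigma=0$ and $\psi=\eta(u)$, with $0\le\eta\in C_c^\infty(0,t_1)$. Using also $W\eta'(u)$ as a test function in \eqref{eq:weak}, we find
\[
0\ge\int\eta'(u)\ip V{\nabla W}\,dx=-\int\eta''(u)Wg^p\,dx .
\]
So the image measure has a nonnegative second derivative, and it is given by a convex function $m_R$. By Lemma \ref{lem:trace} and the bound $h\le1$,
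\[
\lim_{\ep\to0}\frac1\ep\int_0^\ep m_R\,dt=\int\Phi(h)_+\,d\mu=0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:grad}
Let $R=\rho-\kappa b$ if $p<N$, and $R=\rho$ if $p\ge N$. Then $R>0$, $U_R(\infty)=u_\infty$, and
\begin{equation}\label{eq:two}
\PP_R\le0\ \text{ a.e.\ in }D,\qquad N|E|\ge R\,P_H(E;\Sigma).
\end{equation}
\end{proposition}

\begin{proof}
Let $p<N$. Theorem \ref{thm:poho} gives $N|E|=RM$. This shows that $R>0$ and proves the second inequality. Moreover $U_R(\infty)=R/|\kappa|=\rho/|\kappa|+b=u_\infty$. Since $\frac{1-\kappa}Ru_\infty=1/\beta$, we have $\PP_R\le g^\beta/\beta$, which tends to zero at infinity. The sets $\{u\ge t\}$ leave every compact set as $t\to u_\infty$. By \eqref{eq:mass}, $m_R(t)\to0$ as $t\to u_\infty$. Lemma \ref{lem:sub}(ii) then gives $m_R\equiv0$, that is, $\PP_R\le0$.

Let $p\ge N$, so that $U_R(\infty)=u_\infty=\infty$. We have $\Phi'(H(\nabla U))=H_0/\rho$. By concavity, for large $r$,
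\[
\PP_R=\Phi(g)-\Phi(H(\nabla U))+\frac{1-\kappa}R(w+b)\le c\big(r|\nabla w|+1\big)\quad\text{in }Z_r .
\]
Since $g^p\le cr^{\kappa-N}$ in $Z_r$, \eqref{eq:asym} gives
\[
\int_{Z_r}(\PP_R)_+g^p\,dx\le cr^\kappa\le c\big(U_\rho(2r)-U_\rho(r)\big).
\]
Summing over the dyadic annuli which meet $\{u<t\}$, we get $\int_0^tm_R\le c(1+t)$ for all $t$. As $m_R(t)/t$ is nondecreasing, again $m_R\equiv0$ and $\PP_R\le0$.

By \eqref{eq:equiv} and integration along rays, $U_\rho^{-1}(u)\le H_0+c$. Since $U_\rho'\to0$ at infinity,
\[
b\le\lim_{s\to\infty}\big(U_\rho(s+c)-U_\rho(s)\big)=0 .
\]
As $\kappa\ge0$, Theorem \ref{thm:poho} yields $N|E|\ge\rho M\ge R\,P_H(E;\Sigma)$.
\end{proof}

\section{An inequality of Heintze--Karcher type}\label{sec:HK}

In this section $R>0$ is arbitrary.

\begin{theorem}\label{thm:HK}
Suppose that $\PP_R\le0$ a.e.\ in $\{0<u<t_1\}$ for some $0<t_1<U_R(\infty)$. Then $N|E|\le R\,P_H(E;\Sigma)$.
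\end{theorem}

We first choose a good representative of $E$. Let $K$ be the closed set of points $y\in\oS$ such that $v_y(r):=|(\Sigma\cap B_r(y))\setminus E|$ is positive for all $r>0$. The field $V$ is locally bounded and vanishes a.e.\ in $E$. Testing with radial cut-off functions therefore gives $\mu(B_r(y))\le cv_y'(r)$ for a.e.\ $r<1$. By \eqref{eq:mu} and the Sobolev inequality in $\Sigma$,
\[
v_y(r)^{\frac{N-1}N}\le c\big(\mu(B_r(y))+v_y'(r)\big)\le cv_y'(r).
\]
Hence
\begin{equation}\label{eq:lower}
v_y(r)\ge cr^N\quad\text{for }y\in K,\ 0<r<1 .
\end{equation}
By Lebesgue's density theorem $|E\cap K|=0$. So we may assume that $E$ is the open set $\Sigma\setminus K$. For $x\in E$ we put
\[
d(x)=\min_{y\in K}H_0(y-x).
\]
The proof of the next lemma adapts the classical argument for linear behavior at a point with a touching ball; see \cite[Chapter 11]{CS}.

\begin{lemma}\label{lem:contact}
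Let $x\in E$ and $y\in K$ satisfy $H_0(y-x)=d(x)$. Put $\xi=\nabla H_0(y-x)$ and $\ell=\ip\xi\cdot$. Then $y\in\Sigma$, the blow-ups of $E$ at $y$ converge to $\{\ell<0\}$, and
\[
u(y+z)=\theta\,\ell_+(z)+o(|z|)\quad\text{for some }\theta\ge1 .
\]
\end{lemma}

\begin{proof}
The open convex set $\Sigma\cap B^{H_0}_{d(x)}(x)$ lies in $E$ and has $y$ in its closure. Since $u$ is Lipschitz near $y$,
\begin{equation}\label{eq:ball}
u(y+z)\le c\big(\ell(z)+c|z|^2\big)_+
\end{equation}
for small $z$. For the same reason $|E\cap B_r(y)|\ge cr^N$. Together with \eqref{eq:lower} and the relative isoperimetric inequality in the convex set $\Sigma\cap B_r(y)$, this gives $\mu(B_r(y))\ge cr^{N-1}$ for small $r$.

Let $T$ be the open tangent cone of $\Sigma$ at $y$. Let $v$ be a limit of $u_j=u(y+r_j\,\cdot)/r_j$, where $r_j\to0$. By Lemma \ref{lem:compact}, $v$ is a subsolution in $\overline T$ and $v\not\equiv0$. Let $\theta$ be the least nonnegative number such that $u(y+z)\le\theta\ell_+(z)+o(|z|)$. Then $v\le\theta\ell_+$, so $\theta>0$ and $T\cap\{\ell>0\}\ne\emptyset$.

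We have $\nabla H(\xi)=(y-x)/d(x)$, and $x$ is an interior point of $\Sigma$. Therefore
\begin{equation}\label{eq:oblique}
\ip{\nabla H(\xi)}{\nu'}\ge c>0
\end{equation}
for every outer unit normal $\nu'$ to $\Sigma$ near $y$, and for every outer unit normal to $T$. In particular $\theta\ell$ is a supersolution in $\overline T$. By \eqref{eq:lin} and the weak Harnack inequality, either $v=\theta\ell_+$, or $v<\theta\ell$ throughout $\overline T\cap\{\ell>0\}$.

Suppose that the second case occurs, and let $\phi=\ell+\delta(|z|^2-\Lambda\ell^2)$. Fix $\Lambda$ large. For small $\delta$ and large $j$, \eqref{eq:oblique} shows that $\phi$ is a supersolution in $B_1\cap(\oS-y)/r_j$. On $\overline T\cap\partial B_1\cap\{\ell\ge0\}$ we have $v<\theta\phi$ if $\delta$ is small. Indeed, $\phi\ge\ell+\delta/2$ where $\Lambda\ell^2\le1/2$, and $\theta\ell-v$ has a positive lower bound on the remaining part. By compactness, $v<\theta'\phi$ on this set for some $0<\theta'<\theta$.

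For large $j$, \eqref{eq:ball} shows that $u_j$ vanishes on $\overline{B_1}\cap\{\phi\le0\}$, and that $u_j\le\theta'\phi_+$ on $\partial B_1$. By comparison, $u_j\le\theta'\phi_+$ in $B_1$. This contradicts the minimality of $\theta$. Hence every blow-up limit equals $\theta\ell_+$, which is the stated expansion.

Assume that $y\in\partial\Sigma$. By \eqref{eq:oblique}, the point $\nabla H(\xi)$ of the half-space $\{\ell>0\}$ lies outside $\overline T$. This half-space also meets $T$, so it meets $\partial T$. There $\ip{a(\xi)}{\nu_T}>0$, which is incompatible with $\theta\ell_+$ being a subsolution. Thus $y\in\Sigma$.

The expansion and the touching ball show that the blow-ups of $E$ converge to $\{\ell<0\}$. Since $H(\xi)=1$, the rescaled measures $\mu$ converge to $\theta^{p-1}H(\xi/|\xi|)\HH\llcorner\{\ell=0\}$. By \eqref{eq:mu} and the lower semicontinuity of the anisotropic perimeter, $\theta\ge1$.
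\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
By \eqref{eq:equiv}, the function $\tau=U_R^{-1}(\min\{u,t_1\})-R$ satisfies $H(\nabla\tau)\le1$ a.e.\ in $\Sigma$, and it vanishes in $E$. Integrating along segments, we get
\begin{equation}\label{eq:tau}
\tau(y')\le\big(H_0(y'-x')-d(x')\big)_+\quad\text{for all }x'\in E,\ y'\in\Sigma .
\end{equation}

\emph{Step 1: curvatures.} The function $d$ is locally semiconcave in $E$. By Alexandrov's theorem, there is a Borel set $G\subset E$ of full measure at whose points $d$ has a second-order expansion and $\nabla d$ is differentiable relative to $G$. Fix $x\in G$, and write
\[
d=d(x),\qquad\xi=-\nabla d(x),\qquad e=\nabla H(\xi).
\]
Any nearest point $y\in K$ satisfies $\xi=\nabla H_0(y-x)$, so $H(\xi)=1$ and $y=\pi(x):=x+de$. Differentiating $H(-\nabla d)=1$ gives $D^2d(x)e=0$.

Let $Q=D^2H_0(e)$. Then $Qe=0$, and differentiating \eqref{eq:dual} shows that $D^2H(\xi)Q$ is the identity on $\xi^\perp$. So $Q$ defines a scalar product on $\xi^\perp$. Choose a basis $e_1,\dots,e_{N-1}$ of $\xi^\perp$ such that
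\[
\ip{Qe_i}{e_j}=\delta_{ij},\qquad-\ip{D^2d(x)e_i}{e_j}=k_i\delta_{ij}.
\]
Then
\[
D^2H(\xi)=\sum_ie_i\otimes e_i,\qquad A(\xi)=\sum_ie_i\otimes e_i+(p-1)\,e\otimes e .
\]

Given $s_1,\dots,s_{N-1}\in\R$, define a linear map $J$ by $Je_i=s_ie_i$ and $Je=0$. Apply \eqref{eq:tau} with $y'=y+z$ and $x'=x+Jz$, and expand to second order. Since $U_R(R+t)=t-\frac{1-\kappa}{2R}t^2+o(t^2)$, we obtain $u(y+z)\le(q(z)+o(|z|^2))_+$, where
\[
q(z)=\ip\xi z+\frac{\ip{Q(z-Jz)}{z-Jz}}{2d}-\frac{\ip{D^2d(x)Jz}{Jz}}2-\frac{1-\kappa}{2R}\ip\xi z^2 .
\]
We claim that
\begin{equation}\label{eq:visc}
\tr\big(A(\xi)D^2q\big)=\sum_i\Big(\frac{(1-s_i)^2}d+s_i^2k_i\Big)-\frac{N-1}R\ge0 .
\end{equation}
Otherwise, for small $\ep$ and $r$, the function $\tilde q=q+2\ep|z|^2$ is a supersolution in $B_r$, and $u(y+z)\le(\tilde q-\ep|z|^2)_+$ in $\overline{B_r}$. On $\partial B_r$ this implies $u(y+z)\le\theta'\tilde q_+$ for some $0<\theta'<1$. By comparison the same holds in $B_r$, contrary to Lemma \ref{lem:contact}.

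As the numbers $s_i$ are arbitrary, \eqref{eq:visc} forces $1+dk_i>0$. Taking $s_i=(1+dk_i)^{-1}$ gives
\[
\sum_i\frac1{1+dk_i}\le(N-1)\Big(1-\frac dR\Big).
\]
Thus $d<R$ and, by the arithmetic-geometric mean inequality,
\begin{equation}\label{eq:amgm}
\prod_i\frac1{1+dk_i}\le\Big(1-\frac dR\Big)^{N-1}.
\end{equation}

\emph{Step 2: the area formula.} Consider $\Psi=(\pi,d):G\to\Sigma\times(0,R)$. By Lemma \ref{lem:contact}, the blow-up of $E$ at $\pi(x)$ is a half-space with outer normal $\nu=\xi/|\xi|$. So $\pi(x)$ determines $\xi$, and $\Psi$ is injective. Moreover $E$ has density $1/2$ at $\pi(x)$. By Federer's theorem \cite[Theorem 16.2]{Ma}, $\pi(G)$ is contained in $\Sigma\cap\partial^*E$ up to an $\HH$-null set.

The map $\Psi$ is differentiable relative to $G$, with
\[
D\Psi\,e_i=\big((1+dk_i)e_i,0\big),\qquad D\Psi\,e=(0,-1).
\]
Since $\ip e\nu=H(\nu)$, its Jacobian is $H(\nu)^{-1}\prod_i(1+dk_i)$. By \cite[3.1.8]{Fe}, $G$ is a countable union of measurable sets on which $\Psi$ is Lipschitz, so the area formula applies. Using \eqref{eq:amgm} and the rectifiability of $\partial^*E$, we conclude that
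\[
|E|=|G|\le\int_{\Sigma\cap\partial^*E}H(\nu)\int_0^R\Big(1-\frac tR\Big)^{N-1}dt\,d\HH=\frac RN\,P_H(E;\Sigma).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:smooth} and \ref{thm:rough}}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:smooth} and \ref{thm:rough}]
Let $E=\Sigma\cap\Omega$. By Propositions \ref{pro:red-rough} and \ref{pro:red-smooth}, $(E,u)$ is a relaxed solution. Let $R$ be the radius in Proposition \ref{pro:grad}, so that $\PP_R\le0$ in $D$.

\emph{Step 1: $\PP_R$ vanishes.} By Lemma \ref{lem:sub}(i), near any point of $D$ and for small $\sigma>0$, the function
\[
\min\{-\PP_R,\sigma\}=\sigma-(\PP_R+\sigma)_+
\]
is a nonnegative supersolution of a uniformly elliptic equation. Here we replace $A$ by the identity where $\PP_R\le-\sigma$. Recall that $D$ is connected. By the weak Harnack inequality, either $\PP_R=0$ a.e.\ in $D$, or $\PP_R$ has a negative essential supremum on each compact subset of $D$.

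In the second case fix $0<t_1<u_\infty$. If $R'<R$ is close to $R$, then $t_1<U_{R'}(\infty)$ and $\PP_{R'}\le0$ a.e.\ in the compact set $\{t_1/2\le u\le t_1\}$. So $m_{R'}$ vanishes on $(t_1/2,t_1)$. By Lemma \ref{lem:sub}(ii) it vanishes on $(0,t_1)$, that is, $\PP_{R'}\le0$ a.e.\ in $\{0<u<t_1\}$. Theorem \ref{thm:HK} gives $N|E|\le R'P_H(E;\Sigma)$, which contradicts \eqref{eq:two}. Hence $\PP_R=0$.

\emph{Step 2: $u$ is radial.} In the connected open set $\Sigma\cap D$, the function $\varrho=U_R^{-1}(u)$ satisfies $H(\nabla\varrho)=1$ and is of class $C^1\cap W^{2,2}_{loc}$. Put $f=\varrho^2/2$ and
\[
Y=\tfrac12\nabla H^2(\nabla f)=\varrho\,\nabla H(\nabla\varrho)=R^{1-N}\varrho^NV .
\]
From $\dv V=0$ we get $\dv Y=N$. Differentiating $\frac12H^2(\nabla f)=f$ gives $D^2f\,Y=\nabla f$. Since $DY=\frac12D^2H^2(\nabla f)D^2f$, it follows that $DY\,Y=Y$. As $\dv Y$ is constant, taking the divergence in the sense of distributions yields $\tr((DY)^2)=N$. Thus
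\[
\tr\big((DY-I)^2\big)=N-2N+N=0 .
\]
The matrix $DY$ is the product of a positive definite matrix and a symmetric one, so it is diagonalizable with real eigenvalues. Hence $DY=I$ and $Y=x-x_0$ for some $x_0\in\R^N$. By \eqref{eq:dual}, $\varrho=H_0(x-x_0)$ in $D$.

\emph{Step 3: the center and the set.} The set $D$ contains all points of $\oS$ far from the origin. There the Neumann condition gives $\ip{x_0}{\nu_\Sigma}=\ip x{\nu_\Sigma}=0$. By homogeneity, $\ip{x_0}{\nu_\Sigma}=0$ a.e.\ on $\partial\Sigma$. So the derivative of $\chi_\Sigma$ in the direction $x_0$ vanishes, which means that $x_0\in\R^k\times\{0\}$.

The set $\oS\cap\{H_0(\cdot-x_0)>R\}$ is therefore connected. Since $D$ is relatively open and closed in it, the two sets coincide. Thus $E\subset B_R^{H_0}(x_0)$ up to a null set, and $u=0$ in $\Sigma\cap B_R^{H_0}(x_0)$. By \eqref{eq:mu}, $E$ has no perimeter in this connected open set. As $|E|>0$, we obtain $E=\Sigma\cap B_R^{H_0}(x_0)$ up to a null set.

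In the setting of Theorem \ref{thm:smooth}, each of the sets $\Sigma\cap\Omega$ and $\Sigma\cap B_R^{H_0}(x_0)$ is the interior of its closure, so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:model}]
Since $\Sigma-x_0=\Sigma$, we may assume that $x_0=0$. By \eqref{eq:flux}, $U_R(H_0)$ is a solution in $\oS\setminus\{0\}$. On $\{H_0=R\}$ it vanishes, and its gradient is $\nabla H_0=\nu/H(\nu)$. This gives \eqref{eq:over} and $\ip{a(\nabla u)}\nu=H(\nu)$ on $\Gamma_0$. Then \eqref{eq:distr} follows from the divergence theorem.
\end{proof}

\end{document}
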